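\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Degrees of freedom and identification of stochastic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

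\begin{abstract}
We determine, up to a critical case, when a stationary stochastic operator
with bounded delays and Doppler shifts can be recovered from its noisy response
to one test signal. The law of the operator is arbitrary. The deciding quantity
is an information dimension per unit area of the time-frequency plane, which
can be much smaller than the spread. Its critical value is one, and white noise
reaches this value for every law. The proof rests on a lower bound for
determinants of bandlimited operators that holds however large their spread is.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A radio or acoustic channel delays and Doppler shifts its input. It is
described by an operator
\[
H=\iint \eta(t,\nu)\,M_\nu T_t\,dt\,d\nu ,
\]
where $T_tf(x)=f(x-t)$ and $M_\nu f(x)=e^{2\pi i\nu x}f(x)$. Here $\eta$ is the
\emph{spreading function} of $H$, and
\[
\sigma(x,\xi)=\iint\eta(t,\nu)\,e^{2\pi i(\nu x-\xi t)}\,dt\,d\nu
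\]
is its \emph{Kohn--Nirenberg symbol}, or time-varying transfer function. The
\emph{identification problem} is to recover $H$ from a test signal $g$ and the
response $Hg$.

The classical criterion is that the \emph{spread}, the area $\mu(S)$ of the set
$S$ that carries $\eta$, be less than one. Behind it lies a count. A signal has
one degree of freedom per unit area of the time-frequency plane, and a symbol
with spectrum $S$ has $\mu(S)$ of them.

For a random channel the second number can be far too large. Suppose that a
signal passes through two independent media, with supports $S_1$ and $S_2$. The
spread of the cascade is $\mu(S_1+S_2)$, but only $\mu(S_1)+\mu(S_2)$
parameters per unit area describe it. Such a constraint is nonlinear and cannot
be seen in the autocorrelation of $\eta$. This raises the question of which
random channels can be measured, when nothing is assumed about the form of
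their law.

We show that the count is correct once the degrees of freedom are those of the
law. An ergodic channel of information dimension less than one is determined by
its response to white noise, whatever its spread. A local form of the same
dimension decides whether recovery is possible with an error comparable to the
noise.

\subsection{The spread criterion in the historical perspective}

Kailath \cite{Kailath} proposed the criterion for rectangles, and Bello
\cite{BelloMeas} proposed it for general supports. Both were concerned with
random channels. The proofs came later, for deterministic classes of operators:
they are due to Kozek and Pfander \cite{KozPfa} for rectangles and to Pfander
and Walnut \cite{PfaWal,PfaWal2} for compact sets. Heckel and B\"olcskei
\cite{HecBol} treated supports that are unknown unions of grid cells. They found
the threshold $1/2$ for all operators and $1$ for almost all operators. See
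\cite{WPK} for a survey.

Our starting point is the work of Pfander and Zheltov \cite{PfaZh}. They
reconstruct a stochastic spreading function in mean square if its
autocorrelation is supported in $S\times S$, with $S$ compact and $\mu(S)<1$.
For other supports they turn to the recovery of the autocorrelation alone; see
also \cite{PfaZhId,PfaZhEst}. We return to the recovery of the operator itself.
Table~\ref{tab:history} compares the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
model & criterion & \\
\midrule
deterministic, rectangle & area $\le1$ & \cite{Kailath,KozPfa}\\
deterministic, compact support & area $<1$ & \cite{BelloMeas,PfaWal}\\
deterministic, unknown cells & area $\le1/2$, or $<1$ & \cite{HecBol}\\
stochastic, compact support & area $<1$ & \cite{PfaZh}\\
\midrule
stationary Gaussian, measurable support & area $\le1$
  & Theorem~\ref{thm:bello}\\
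stationary, arbitrary law & dimension $<1$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\medskip
\caption{Criteria for the recovery of an operator from one response.}
\label{tab:history}
\end{table}

Beyond rectangles, the earlier proofs cover the support by small cells and
invert a submatrix of a finite Gabor matrix, using the general position theorem
of \cite{LPW}. The resulting stability constants depend on the cover, and
constraints such as the one in the cascade are not used. Our method needs no
cover.

Information dimension goes back to R\'enyi \cite{Renyi}. We use the analogue for
fields of the dimension rate of Geiger and Koch \cite{GeiKoc}. Its role as a
limit for recovery from linear measurements was developed by Wu and Verd\'u
\cite{WuVer} and, for stationary sources, by Jalali and Poor \cite{JalPoo}. From
this line of work we take the idea of weighing the entropy of the competing
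explanations against the chance that one of them fits the data. There the
measurement matrix may be chosen freely, for instance with independent entries.
Here only the input can be chosen, and the chance that $(H'-H)g$ is small is a
determinant of $H'-H$. Bounding this determinant is the main step.

\subsection{Overview of the paper}

In Section~\ref{ssec:dim} we attach two dimensions $d(H)\le d^*(H)$ to a
stationary operator and state the main result, Theorem~\ref{thm:main}. Its
positive parts are proved in Section~\ref{ssec:white} and its converse part in
Section~\ref{ssec:nec}.

Section~\ref{ssec:bello} specializes to a known support. We obtain Bello's
criterion for every bounded measurable set, with an error bound that depends on
the set only through its area and a bounding radius. For Gaussian channels the
criterion becomes necessary and sufficient, the case of area one included.
Section~\ref{ssec:over} gives identifiable channels of arbitrarily large spread.

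Section~\ref{sec:det} proves the determinant bound, Theorem~\ref{thm:det}. It
uses only the definitions of Section~\ref{sec:ident}.

\subsection{Gaussian Gabor systems}\label{ssec:gabor}

For $z=(x,\xi)\in\R^2$ let $\pi(z)=M_\xi T_x$. Let $\ph(t)=2^{1/4}e^{-\pi t^2}$
and $\ph_z=\pi(z)\ph$. Inner products are conjugate linear in the second
argument. We have $|\ip{\ph_w,\ph_z}|=e^{-\pi|z-w|^2/2}$ and
$f=\int\ip{f,\ph_w}\ph_w\,dw$. We need two known facts.
\begin{itemize}
\item[(G1)] For $0<b<1$, the system $(\ph_z)_{z\in b\Z^2}$ is a frame
\cite{Lyu,SeiWal}. It has a dual frame $\tilde\ph_z=\pi(z)\tilde\ph$ with
$\tilde\ph$ a Schwartz function \cite{Janssen}.
\item[(G2)] For $1<b<2$, the Gram matrix of $(\ph_z)_{z\in b\Z^2}$ has its
spectrum in $[c(b-1),C]$, with absolute constants $c,C>0$. This is the frame
bound estimate of \cite{BGL}, transferred to the adjoint lattice by the duality
principle \cite{Janssen}.
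\end{itemize}

For $\lambda=(t,\nu)$ write $[\lambda,z]=\nu x-\xi t$. A Gaussian integral gives
\begin{equation}\label{eq:shift}
\ip{\pi(\lambda)\ph_w,\ph_z}
=e^{\pi it\nu-\pi|\lambda|^2/2}\,
e^{\pi i[\lambda,z+w]+\pi\lambda\cdot(z-w)}\,\ip{\ph_w,\ph_z}.
\end{equation}
Let $J(x,\xi)=(\xi,-x)$, so that $\lambda\cdot z=[\lambda,Jz]$. If $\eta$ is a
compactly supported distribution, integration of \eqref{eq:shift} against $\eta$
yields
\begin{equation}\label{eq:matrix}
\ip{H\ph_w,\ph_z}=F\bigl(p(z,w)\bigr)\ip{\ph_w,\ph_z},\qquad
p(z,w)=\frac{z+w}{2}-\frac i2J(z-w)\in\C^2 ,
\end{equation}
where
\[
F(p)=\int\eta(\lambda)\,e^{\pi it\nu-\pi|\lambda|^2/2}\,
e^{2\pi i[\lambda,p]}\,d\lambda
\]
is an entire function, the \emph{Berezin symbol} of $H$.

Every complex quadratic form is a sum of squares of linear forms. Hence there is
a fixed complex $2\times2$ matrix $L$ such that, with $\gamma$ the standard
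Gaussian measure on $\R^2$,
\begin{equation}\label{eq:transform}
F(p)=\int\sigma(p+Lw)\,d\gamma(w),\qquad
\sigma(p)=\int F(p+iLw)\,d\gamma(w).
\end{equation}

\section{Identification of stationary operators}\label{sec:ident}

\subsection{Stationary operators and their dimension}\label{ssec:dim}

Fix a radius $B\ge1$, which may be arbitrarily large. Constants $c,C>0$ depend
only on $B$ unless we say otherwise. The signal-to-noise ratio is $\rho$, and we
abbreviate
\[
\ell=\log\rho\ge3,\qquad \theta=149/150,\qquad \Box_N=[0,N)^2 .
\]

\begin{definition}
A \emph{bandlimited field} is a strictly stationary random field
$F\colon\R^2\to\C$ with $\E|F(0)|^2\le4$ whose Fourier transform is almost
surely supported in the centered disc of radius $B$. A \emph{stationary
operator} is a random operator whose symbol $\sigma$ is a bandlimited field with
$\E|\sigma(0)|^2\le1$. It is \emph{ergodic} if $\sigma$ is.
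\end{definition}

The realizations of a bandlimited field are entire, and
$\E|F(p)|^2\le4e^{4\pi B|\Imag p|}$ for $p\in\C^2$. The spectral measure of
$\sigma$, written in the variables $(t,\nu)$, is the \emph{scattering measure}.
Its density, if there is one, is the scattering function. Thus stationary
operators are WSSUS channels in the sense of \cite{BelloChar}, with stationarity
required of the whole law.

A family of random operators and signals is \emph{jointly stationary} if its law
is invariant under the simultaneous substitutions $H\mapsto\pi(z)H\pi(z)^*$ and
$g\mapsto\tau\pi(z)g$, for $z\in\R^2$ and $|\tau|=1$. The first substitution
translates the symbol by $z$. A \emph{test signal} is a stationary random
tempered distribution $g$ with $\E|\ip{g,\ph}|^2\le1$. One example is complex
Gaussian white noise. Another is a normalized periodically weighted delta train
with a random time-frequency shift and a random phase. The receiver knows the
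realization of $g$.

\begin{definition}
Let the test signal $g$ be independent of $H$. It \emph{identifies} $H$ if $H$
is almost surely a measurable function of $(g,Hg)$. Let
\[
y=\sqrt\rho\,Hg+\zeta ,
\]
where $\zeta$ is a white noise independent of $(H,g)$. The signal $g$
\emph{identifies $H$ to noise level} if there are estimates
$\hat\sigma_\rho=\hat\sigma_\rho(g,y)$ such that
\[
\lim_{\rho\to\infty}
\PP\bigl(|\hat\sigma_\rho-\sigma(0)|^2>\rho^{\eps-1}\bigr)=0
\qquad\text{for every }\eps>0 .
\]
\end{definition}

By stationarity, the origin may be replaced by any other point. By Fubini's
theorem, if $g$ identifies $H$, then almost every realization of $g$ is a
deterministic signal that does so as well.

We sample symbols on the lattice $K=(4B)^{-1}\Z^2$. Let $[X]$ denote a Gaussian
integer nearest to $X\in\C$, let $\Ent$ denote Shannon entropy, and put
\[
W_N(\sigma)=\bigl([\sqrt\rho\,\sigma(k)]\bigr)_{k\in K\cap\Box_N},\qquad
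h_\rho(\sigma)=\lim_{N\to\infty}\frac{\Ent W_N(\sigma)}{N^2}.
\]
The limit exists by subadditivity. The conditional rates
$h_\rho(\sigma'\,|\,\sigma)$ and $h_\rho(\sigma'\,|\,\sigma,g)$ of jointly
stationary objects are defined in the same way, by conditioning on the whole of
$\sigma$ or of $(\sigma,g)$. Finally,
\[
e_\rho(\sigma)=\E\log\bigl(1+\rho|\sigma(0)|^2\bigr)
\]
is the mean logarithmic size of $\sigma$ above the noise.

\begin{definition}\label{def:dim}
The \emph{dimension} of a stationary operator is
\[
d(H)=\limsup_{\rho\to\infty}\frac{h_\rho(\sigma)}{\log\rho}.
\]
Its \emph{local dimension} $d^*(H)$ is the infimum of all $s\ge0$ such that
\[
h_\rho(\sigma'\,|\,\sigma)\le s\,e_\rho(\sigma'-\sigma)+o(\log\rho),
\]
uniformly over all jointly stationary pairs $(\sigma,\sigma')$ of copies of the
symbol.
\end{definition}

The number $d$ is the cost, per unit area and per digit of precision, of
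describing a realization. The number $d^*$ bounds the cost per additional digit
when a nearby realization is already known. Both depend only on the law of the
field $\sigma$ and make no reference to its action on signals. Independent
copies show that $d\le d^*$.

\begin{theorem}\label{thm:main}
Let $H$ be a stationary operator.
\begin{enumerate}
\item[(i)] If $H$ is ergodic and $d(H)<1$, then white noise identifies $H$.
\item[(ii)] If $d^*(H)<1$, then white noise identifies $H$ to noise level.
\item[(iii)] If $d^*(H)>1$, and in particular if $d(H)>1$, then no test signal
identifies $H$ to noise level.
\end{enumerate}
\end{theorem}

The constant in (i) is also sharp, by Theorem~\ref{thm:bello} below.

We record three elementary tools. First, by the sampling theorem there is an
operator $P$ with Schwartz kernel such that
\begin{equation}\label{eq:sampling}
H=\sum_{k\in K}\sigma(k)P_k,\qquad P_k=\pi(k)P\pi(k)^* .
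\end{equation}
The integral $\int|\ip{P_k^*\ph_z,\ph_w}|\,dw$ decays rapidly in $|z-k|$. So the
reproducing formula gives, for every test signal $g$,
\begin{equation}\label{eq:decay}
\|P_k^*\ph_z\|_2+\bigl(\E|\ip{g,P_k^*\ph_z}|^2\bigr)^{1/2}\le C(1+|z-k|)^{-4}.
\end{equation}
Second, for a complex random variable $X$,
\begin{equation}\label{eq:ent}
\Ent[X]\le m+C\log(2+m),\qquad m=\E\log(1+|X|^2),
\end{equation}
as one sees by describing first the dyadic size of $1+|X|^2$. Third, for $X\ge0$
and any event $E$,
\begin{equation}\label{eq:rare}
\E\,1_E\log(1+\rho X)\le\PP(E)\,\ell+\log(1+\E X).
\end{equation}

\subsection{Identification by white noise}\label{ssec:white}

For a finite family $(f_z)$ in $L^2(\R)$ write
\[
\ld(f_z)=\log\det\bigl(\Id+[\ip{f_z,f_w}]_{z,w}\bigr).
\]
The following theorem is proved in Section~\ref{sec:det}. It says that a
bandlimited operator cannot be much smaller than its symbol on a positive
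proportion of the signal space.

\begin{theorem}\label{thm:det}
Let $D$ be a random operator whose symbol $\sigma_D$ is a bandlimited field. For
each $\rho$ there is a nonrandom translate $Z$ of a square lattice of density at
most one such that
\[
\liminf_{N\to\infty}\frac1{N^2}\,
\E\ld\bigl(\sqrt\rho\,D^*\ph_z:z\in Z\cap\Box_N\bigr)
\ge e_\rho(\sigma_D)-C\ell^\theta .
\]
\end{theorem}

We deduce that an operator which imitates the response of $H$ to white noise
must contain information about that noise, in proportion to its logarithmic
distance from $H$.

\begin{proposition}\label{prop:key}
Let $H,H'$ be stationary operators with symbols $\sigma,\sigma'$, and let $g$ be
a white noise independent of $H$. Suppose that $(H,H',g)$ is jointly stationary
and that $\sqrt\rho\,\E|\ip{(H'-H)g,\ph}|\le2$. Then
\[
h_\rho(\sigma'\,|\,\sigma)-h_\rho(\sigma'\,|\,\sigma,g)
\ge e_\rho(\sigma'-\sigma)-C\ell^\theta .
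\]
\end{proposition}

\begin{proof}
Let $D=H'-H$, take $Z$ from Theorem~\ref{thm:det}, and put $W=W_N(\sigma')$. For
$z\in Z_N=Z\cap\Box_N$ let
\[
f_z=\sqrt\rho\,D^*\ph_z,\qquad
\tilde f_z=\sum_{k\in K\cap\Box_N}
\overline{\bigl([\sqrt\rho\,\sigma'(k)]-\sqrt\rho\,\sigma(k)\bigr)}\,P_k^*\ph_z .
\]
The vector $\tilde f_z$ is a function of $(\sigma,W)$. By \eqref{eq:sampling},
$f_z-\tilde f_z=\sum_k\epsilon_kP_k^*\ph_z$, where $|\epsilon_k|\le1$ for
$k\in\Box_N$ and $\E|\epsilon_k|^2\le4\rho$ otherwise. Call $z$ \emph{interior}
if its distance from the complement of $\Box_N$ is at least $\sqrt N$. For
$N\ge\rho$ and interior $z$, the bound \eqref{eq:decay}, the Cauchy--Schwarz
inequality and the hypothesis give
\begin{equation}\label{eq:approx}
\E\|f_z-\tilde f_z\|_2^2\le C,\qquad \E|\ip{g,\tilde f_z}|\le C .
\end{equation}

Let $Z'$ be the random set of interior points with
$|\ip{g,\tilde f_z}|\le\ell^{1/3}$. For a fixed finite family $(u_z)$ of
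Schwartz functions we have
\[
\E\exp\Bigl(-\sum_z|\ip{g,u_z}|^2\Bigr)=\exp\bigl(-\ld(u_z)\bigr).
\]
The relative entropy of a probability measure $\PP_1$ with respect to $\PP_0$ is
at least $\int\Phi\,d\PP_1-\log\int e^\Phi d\PP_0$. Take for $\PP_0$ the law of
$g$, for $\PP_1$ its conditional law given $(\sigma,W,Z')$, and let
$\Phi=-\sum_{z\in Z'}|\ip{g,\tilde f_z}|^2$. Averaging, we obtain for the mutual
information
\[
I(g;\sigma,W,Z')\ge\E\ld(\tilde f_z:z\in Z')-\ell^{2/3}\,\#Z_N .
\]
Since $g$ is independent of $\sigma$, the left side is at most
\[
\Ent(W\,|\,\sigma)-\Ent(W\,|\,\sigma,g)+\#Z_N\log2 .
\]

It remains to return to the full family $(f_z)$. We use Fischer's determinant
inequality, and the bound $\log\det(\Id+A_1+A_2)\le\log\det(\Id+A_1)+\tr A_2$
for positive semi-definite matrices. They give
\begin{align*}
\ld(f_z:z\in Z_N)\le{}&\ld(\tilde f_z:z\in Z')+\#Z_N\log2\\
&+2\sum_{z\in Z'}\|f_z-\tilde f_z\|_2^2
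+\sum_{z\in Z_N\setminus Z'}\log(1+\|f_z\|_2^2).
\end{align*}
By \eqref{eq:approx}, the first sum has mean at most $CN^2$, and an interior
point lies outside $Z'$ with probability at most $C\ell^{-1/3}$. As
$\E\|f_z\|_2^2\le C\rho$, the second sum has mean at most
$CN^2\ell^{2/3}+o(N^2)$ by \eqref{eq:rare}. Divide by $N^2$, let $N\to\infty$,
and apply Theorem~\ref{thm:det}.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $H,H'$ be stationary operators and $g$ a white noise, jointly stationary,
with $Hg=H'g$. Then
\[
\PP(H\ne H')\le d(H)+d(H').
\]
If $g$ is independent of $H$, then $\PP(H\ne H')\le d(H')$.
\end{corollary}

\begin{proof}
In the independent case Proposition~\ref{prop:key} applies for every $\rho$. By
dominated convergence, $e_\rho(\sigma'-\sigma)/\ell$ tends to
$\PP(\sigma'(0)\ne\sigma(0))$. This equals $\PP(H\ne H')$ by stationarity,
because the real zeros of a nonzero entire function form a null set. Since
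$h_\rho(\sigma'\,|\,\sigma)\le h_\rho(\sigma')$, the second assertion follows.
For the first, apply it to the pair $0$ and $(H'-H)/2$, and use
$h_\rho((\sigma'-\sigma)/2)\le h_\rho(\sigma)+h_\rho(\sigma')+C$.
\end{proof}

\begin{remark}
If the triple is ergodic, the probability is $0$ or $1$. The corollary then says
that a channel independent of $g$ has no competitor of dimension less than $1$.
The competitor may have any law and may depend on $g$. If both operators may
depend on $g$, dimensions less than $1/2$ suffice. These are the two thresholds
of \cite{HecBol}, now for arbitrary stationary models.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Draw $H'$ from the conditional law of $H$ given $(g,Hg)$, conditionally
independently of $H$. The triple $(H,H',g)$ is jointly stationary, $H'g=Hg$, and
$(H',g)$ has the law of $(H,g)$. It suffices to show that $H'=H$ almost surely,
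for then the conditional law is a point mass.

The law of $(H,g)$ is ergodic, since $H$ is ergodic and white noise is mixing as
$z\to\infty$. Suppose that the invariant event $\{H'\ne H\}$ has positive
probability, and condition on it. The new laws of $(H,g)$ and $(H',g)$ are
invariant and absolutely continuous with respect to the ergodic law, so they
coincide with it. Corollary~\ref{cor:unique}, applied to the conditioned triple,
gives $1\le d(H)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Draw $H'$ from the conditional law of $H$ given $(g,y)$, conditionally
independently of $H$. Then $\zeta'=y-\sqrt\rho\,H'g$ is a white noise, and
$\sqrt\rho\,(H'-H)g=\zeta-\zeta'$. Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{eq:posterior}
e_\rho(\sigma'-\sigma)\le h_\rho(\sigma'\,|\,\sigma)+C\ell^\theta .
\end{equation}
If $d^*(H)<s<1$, this implies $(1-s)\,e_\rho(\sigma'-\sigma)=o(\ell)$. Write
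$\sigma'(0)$ as a function of $(g,y)$ and an independent random seed. For a
suitable value of the seed we obtain an estimate with
\[
\E\log\bigl(1+\rho|\hat\sigma_\rho-\sigma(0)|^2\bigr)\le e_\rho(\sigma'-\sigma).
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Necessity of the dimension bound}\label{ssec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Suppose that $g$ identifies $H$ to noise level, and fix $0<\eps<1$. For large
$\rho$ there is an estimate whose squared error exceeds $4\rho^{\eps-1}$ with
probability at most $\eps$. By approximation in probability, we may take it to
be a Lipschitz function of finitely many numbers $\ip{g,u_j}$ and $\ip{y,u_j}$,
with Schwartz functions $u_j$.

Let $(H,H')$ be any jointly stationary pair of copies of $H$, independent of
$(g,\zeta)$, and let $D=H'-H$. By (G1) there is a lattice $\Lambda$ of density
$1+\eps$ with
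\[
\sqrt\rho\,Dg=\sum_{\lambda\in\Lambda}c_\lambda\tilde\ph_\lambda,\qquad
c_\lambda=\sqrt\rho\,\ip{Dg,\ph_\lambda}.
\]
Consider the noisy response $y'=\sqrt\rho\,H'g+\zeta$ and its modification
\[
y_N=\sqrt\rho\,Hg+\sum_{\lambda\in\Lambda\cap\Box_N}c_\lambda\tilde\ph_\lambda
+\zeta .
\]
Applied to $(\pi(k)^*g,\pi(k)^*y')$, our estimate approximates $\sigma'(k)$.
Since $\E|c_\lambda|\le C\sqrt\rho$, the numbers $\ip{y'-y_N,\pi(k)u_j}$ tend to
zero in mean as $N\to\infty$, uniformly over $k$ at distance at least $\sqrt N$
from the complement of $\Box_N$. For these $k$ and large $N$, the estimate formed
from $(g,y_N)$ thus fails with probability at most $2\eps$.

Put $W=W_N(\sigma')$. Reveal for each $k$ whether the estimate failed. If it did
not, describe $[\sqrt\rho\,\sigma'(k)]$ relative to the estimate, and otherwise
describe it outright. By \eqref{eq:ent} and \eqref{eq:rare},
\[
\Ent(W\,|\,g,y_N)\le CN^2(\eps\ell+\log\ell)+o(N^2).
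\]

Let $V=([c_\lambda])_{\lambda\in\Lambda\cap\Box_N}$. Given $(\sigma,g,V)$, the
signal $y_N$ is the sum of a known term, a term of energy at most $C_\eps N^2$,
and independent white noise. The information passed through white noise is at
most the energy of the input, so $I(W;y_N\,|\,\sigma,g,V)\le C_\eps N^2$.
Lemma~\ref{lem:compare} below gives
\[
\E\log(1+|c_\lambda|^2)\le e_\rho(\sigma'-\sigma)+C\ell^\theta ,
\]
and by \eqref{eq:ent} the same bound holds for $\Ent[c_\lambda]$. Since $g$ is
independent of $(\sigma,\sigma')$,
\[
\Ent(W\,|\,\sigma)\le\Ent V+I(W;y_N\,|\,\sigma,g,V)+\Ent(W\,|\,g,y_N).
\]
Letting $N\to\infty$ and using $e_\rho(\sigma'-\sigma)\le\ell+C$, we find
\[
h_\rho(\sigma'\,|\,\sigma)\le
e_\rho(\sigma'-\sigma)+C\eps\ell+C\ell^\theta+C_\eps .
\]
This holds for all large $\rho$, uniformly in the pair. As $\eps$ is arbitrary,
$d^*(H)\le1$.
\end{proof}

\subsection{Operators with a prescribed support}\label{ssec:bello}

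By a \emph{Gaussian operator} we mean a stationary operator whose symbol is a
circularly symmetric Gaussian field with an absolutely continuous scattering
measure.

\begin{theorem}\label{thm:bello}
Let $H$ be a stationary operator whose scattering measure is carried by a Borel
set $S$ in the disc of radius $B$.
\begin{enumerate}
\item[(i)] We have $d^*(H)\le\mu(S)$. If $\mu(S)<1$ and $g$ is white noise,
there are estimates with
\[
\E\log\bigl(1+\rho|\hat\sigma_\rho-\sigma(0)|^2\bigr)
\le\frac{C(\log\rho)^\theta}{1-\mu(S)},
\]
where $C$ depends only on $B$.
\item[(ii)] Let $H$ be Gaussian, and let $S$ be the set where its scattering
function is positive. Then $d(H)=d^*(H)=\mu(S)$. If $\mu(S)\le1$, white noise
identifies $H$. If $\mu(S)>1$, no test signal does.
\end{enumerate}
\end{theorem}

The set $S$ may be dense in the disc, in which case every finite cover by cells
has area at least $\pi B^2$.

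\begin{proof}
(i) For a jointly stationary pair of copies, the spectral measure of
$\sigma'-\sigma$ is carried by $S$. Lemma~\ref{lem:spectral} below gives
\begin{equation}\label{eq:area}
h_\rho(\sigma'\,|\,\sigma)\le h_\rho(\sigma'-\sigma)+C
\le\mu(S)\,e_\rho(\sigma'-\sigma)+C\log\ell .
\end{equation}
So $d^*\le\mu(S)$. The error bound follows on inserting \eqref{eq:area} into
\eqref{eq:posterior}.

(ii) Let $R_N$ be the covariance matrix of the $n$ samples of $\sigma$ in
$K\cap\Box_N$. It is a two-level Toeplitz matrix. Its generating function $\chi$
is integrable on the unit torus and positive on a set of measure
$\mu(S)/(4B)^2$.

If $X\in\C^n$ is Gaussian and circularly symmetric about its mean, with
covariance $R$, then
\begin{equation}\label{eq:gauss}
\Ent[\sqrt\rho\,X]\ge\log\det(\Id+\rho R)-Cn .
\end{equation}
Indeed, add to $\sqrt\rho\,X$ an independent standard Gaussian vector. The sum
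has differential entropy $\log\det(\pi e(\Id+\rho R))$, and at most $Cn$ once
$[\sqrt\rho\,X]$ is known. By concavity,
$\log\det(\Id+\rho R_N)\ge n\int\log(1+\rho\chi)$. Thus $d\ge\mu(S)$, and the
three numbers coincide.

Let $\mu(S)\le1$, let $g$ be white noise, and draw $H'$ from the conditional law
of $H$ given $(g,Hg)$ as before. Proposition~\ref{prop:key} and \eqref{eq:area}
give
\begin{equation}\label{eq:critical}
h_\rho(\sigma'\,|\,\sigma,g)\le C\ell^\theta .
\end{equation}
Given $(\sigma,g)$, the samples of $\sigma'$ are Gaussian, with a covariance
matrix $R_N'\le R_N$. Moreover $\E\tr R'_N=\delta n$, where $\delta$ is the mean
conditional variance of $\sigma(0)$ given $(g,Hg)$. Suppose that $\delta>0$.
Choose $M$ with $\int(\chi-M)_+\le\delta/2$. By monotonicity of eigenvalues and
convexity,
\[
\tr(R_N'-M)_+\le\tr(R_N-M)_+\le\delta n/2 .
\]
Since $\log(1+\rho x)\ge M^{-1}\min(x,M)\log(1+\rho M)$ for $x\ge0$, we obtain
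\[
\E\log\det(\Id+\rho R'_N)\ge\frac{\delta n}{2M}\log(1+\rho M).
\]
By \eqref{eq:gauss}, this contradicts \eqref{eq:critical} for large $\rho$.
Hence $\delta=0$, and $g$ identifies $H$.

Finally, let $\mu(S)>1+2\eps$ with $\eps>0$, and suppose that some test signal
$g$ identifies $H$. Given $g$, the pair $(\sigma,Hg)$ is Gaussian. So for each
$\delta>0$, the value $\sigma(0)$ is approximated with mean square error
$\delta$ by a finite linear combination of numbers $\ip{Hg,u_j}$, whose
coefficients are bounded functions of $g$. Expand $Hg$ in a frame of density
$1+\eps$ and truncate the expansion to $\Box_N$, as in Section~\ref{ssec:nec}.
For large $N$, the sample vector of $\sigma$ then has mean square distance at
most $2\delta n$ from a subspace that depends only on $g$ and has dimension at
most $(1+\eps+o(1))N^2$.

On the other hand, the eigenvalues of $R_N$ are asymptotically distributed like
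the values of $\chi$, by Szeg\H o's theorem in the form of \cite{TyrZam}. So at
least $(1+2\eps)N^2$ of them exceed a fixed positive number when $N$ is large.
Since $g$ is independent of $\sigma$, this is a contradiction for small
$\delta$.
\end{proof}

\begin{lemma}\label{lem:spectral}
If the spectral measure of a bandlimited field $F$ is carried by a Borel subset
of the disc of area $s$, then $h_\rho(F)\le s\,e_\rho(F)+C\log\ell$.
\end{lemma}

\begin{proof}
Let $X\in\C^n$ consist of the samples of $\sqrt\rho\,F$ in $K\cap\Box_N$. The
spectral measure of the sampled field is carried by a subset of the torus of
measure $s_0=s/(4B)^2$. Choose a compact part of this subset that carries all
but $1/\rho$ of the mass. Let $\Pi$ be the orthogonal projection onto the
discrete Fourier modes in a small neighborhood of that part. Given $\delta>0$,
the neighborhood can be chosen so that, for large $N$, the projection $\Pi$ has
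constant diagonal at most $s_0+\delta$, and $\E\|(\Id-\Pi)X\|^2\le2n$. The
latter follows from the concentration of the Fej\'er kernel.

Let $w_k$ be the least power of $2$ exceeding $1+|X_k|^2$, and let $w$ be the
diagonal matrix with these entries. Then $\Ent w\le Cn\log\ell$. Let $X'$ be
$[X]$ plus an independent vector that is uniform on the unit cube. The matrix
$G=w^{-1}+\Id-\Pi$ satisfies $\E\ip{GX',X'}\le Cn$. Now $\Ent([X]\,|\,w)$ is the
conditional differential entropy of $X'$. Comparison with the Gaussian density
of covariance $G^{-1}$ therefore gives
\[
\Ent([X]\,|\,w)\le-\E\log\det G+Cn .
\]
The compression of $G$ to the range of $\Pi$ equals that of $w^{-1}$, and its
Schur complement is at least the identity. Hence, by Jensen's inequality in an
eigenbasis of the compression,
\[
\log\det G\ge\tr(\Pi\log w^{-1})\ge-(s_0+\delta)\sum_k\log w_k .
\]
Since $\E\log w_k\le e_\rho(F)+\log2$, the lemma follows on letting $N\to\infty$
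and $\delta\to0$.
\end{proof}

\subsection{Identifiable operators of large spread}\label{ssec:over}

\begin{corollary}\label{cor:cascade}
Let $H_1,H_2$ be independent Gaussian operators whose scattering functions are
positive exactly on subsets $S_1,S_2$ of the disc of radius $B/2$. If
$\mu(S_1)+\mu(S_2)<1$, then white noise identifies $H=H_1H_2$.
\end{corollary}

\begin{proof}
The spreading function of $H$ is the twisted convolution of those of the
factors. By independence, the scattering function of $H$ is the ordinary
convolution of theirs, so $H$ is a stationary operator. It is ergodic, because
the Gaussian pair $(\sigma_1,\sigma_2)$ is mixing. By \eqref{eq:sampling},
\[
\sigma(m)=\sum_{k,l\in K}a(k-m,l-m)\,\sigma_1(k)\sigma_2(l),\qquad m\in K,
\]
with rapidly decaying coefficients $a$. So, away from the boundary of $\Box_N$,
the arrays $W_N(\sigma_1)$ and $W_N(\sigma_2)$ predict $\sqrt\rho\,\sigma(m)$
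with mean absolute error at most $C$. By \eqref{eq:ent},
$h_\rho(\sigma)\le h_\rho(\sigma_1)+h_\rho(\sigma_2)+C$. Hence
$d(H)\le\mu(S_1)+\mu(S_2)<1$, and Theorem~\ref{thm:main}\,(i) applies.
\end{proof}

\begin{remark}
Take $S_1=[0,T]\times[0,\delta]$ and $S_2=[0,\delta]\times[0,T]$, with $T\ge1$,
$\delta=1/(3T)$ and $B$ large enough. The scattering function of $H_1H_2$ is
positive inside a square of area $(T+\delta)^2$, which is as large as we like,
and the channel is identifiable. By Theorem~\ref{thm:bello}, the Gaussian
operator with the same scattering function is not. Hence no condition on the
autocorrelation of the spreading function can characterize the stochastic
operators that are determined by one response.
\end{remark}

\section{Determinants of bandlimited operators}\label{sec:det}

When the spread is small, the symbol of an operator approximates its spectrum,
and Theorem~\ref{thm:det} resembles Szeg\H o's theorem. For large spread there
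is no such approximation. We use instead that, by \eqref{eq:matrix}, the entries
of the Gabor matrix far from the diagonal sample the Berezin symbol at complex
points. At a suitable imaginary displacement this symbol has few zeros and is
locally close to an exponential. The corresponding minors can then be compared
with Gram determinants.

The passage to complex arguments is borrowed from Herman's subharmonicity method
\cite{Herman}. The convex function $j$ below is the stationary analogue of the
Jensen function of an almost periodic function \cite{JesTor}. Theorem~\ref{thm:det}
is also related in spirit to Linnell's theorem \cite{Linnell} that a nontrivial
finite combination of time-frequency shifts from a lattice is injective.

\subsection{Growth and zeros of bandlimited fields}

Let $F$ be a bandlimited field, and consider the plurisubharmonic function
\[
U(p)=\log\bigl(1+\rho|F(p)|^2\bigr),\qquad p\in\C^2 .
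\]
Its mean is plurisubharmonic and, by stationarity, has the form
$\E U(x+iv)=j(v)$. So $j$ is convex. Also $0\le j(v)\le\ell+C+4\pi B|v|$, and a
convex function with this growth satisfies
\begin{equation}\label{eq:lip}
|j(v)-j(v')|\le4\pi B\,|v-v'| .
\end{equation}
We write $\mathbb B(p,s)$ for the ball in $\C^2$ with center $p$ and radius $s$,
and we set
\[
\Theta(p)=\sup_{q\in\C^2}\frac{U(q)-U(p)}{1+|q-p|^{3/2}},\qquad
A=\ell^{1/140}.
\]

\begin{lemma}\label{lem:growth}
If $|\Imag p|\le\ell$, then $\E\,\Theta(p)\le C\log\ell$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth radial probability density supported in $\mathbb B(0,1)$,
and let $\psi_t=t^{-4}\psi(\cdot/t)$. Put $U_t=U*\psi_t$ and $V_t=U_t*\psi_t$.
By subharmonicity, $U_t$ increases with $t$, and $U\le U_t\le V_t$. By
\eqref{eq:lip}, both $\E(V_t-U)$ and $\E(U_{2t}-U_t)$ are at most $Ct$
everywhere.

For a nonnegative function $u$, the gradients of $u*\psi_t$ and $u*\psi_{2t}$ on
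$\mathbb B(p,t)$ are bounded by $Ct^{-5}\int_{\mathbb B(p,3t)}u$. Since
$V_{2t}-V_t=(U_{2t}-U_t)*(\psi_t+\psi_{2t})$, it follows that
\[
\E\sup_{\mathbb B(p,t)}|\nabla(V_{2t}-V_t)|\le C .
\]
For $t\ge\ell$ we have $\E U_t\le Ct$ on $\mathbb B(p,3t)$, and so
$\E\sup_{\mathbb B(p,t)}|\nabla V_t|\le C$.

Given $s\ge1$, sum these bounds over $t=s,2s,4s,\dots$ until $t\ge\ell$. This
gives $\E\sup_{\mathbb B(p,s)}|\nabla V_s|\le C\log\ell$, and therefore
\[
\E\Bigl(\sup_{\mathbb B(p,s)}U-U(p)\Bigr)
\le\E\bigl(V_s(p)-U(p)\bigr)+Cs\log\ell\le Cs\log\ell .
\]
Multiply by $s^{-3/2}$ and sum over $s=1,2,4,\dots$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $Y\ge R\ge1$. There is $v\in\R^2$ with $|v|\le Y$ such that
\[
\PP\bigl(F\not\equiv0\text{ and }F\text{ has a zero in }\mathbb B(iv,R)\bigr)
\le CR^2/Y .
\]
\end{lemma}

\begin{proof}
Choose smooth compactly supported functions $\psi_1,\psi_2\ge0$ on $\R^2$ such
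that $\psi_1\ge1$ for $|x|\le2R$, $\psi_2\ge1$ for $|v|\le3Y$,
$\int\psi_1\le CR^2$ and $\int|\nabla\psi_2|\le CY$. By \eqref{eq:lip},
\[
\E\int\psi_1(x)\psi_2(v)\,\Delta U(x+iv)\,dx\,dv
=-\int\psi_1\cdot\int\nabla\psi_2\cdot\nabla j\le CR^2Y .
\]
This holds for every $\rho$. Let $m=\Delta\log|F|^2$ if $F\not\equiv0$, and let
$m=0$ otherwise. As $\rho\to\infty$, the positive measures $\Delta U$ converge
weakly to $m$. By Fatou's lemma,
\[
\E\,m\bigl(\{x+iv:|x|\le2R,\ |v|\le3Y\}\bigr)\le CR^2Y .
\]
Consequently $\int_{|v|\le Y}\E\,m(\mathbb B(iv,2R))\,dv\le CR^4Y$, and some $v$
satisfies $\E\,m(\mathbb B(iv,2R))\le CR^4/Y$.

The measure $m$ is a constant multiple of the area measure of the zero divisor
of $F$. By Lelong's inequality \cite{LelGru}, $m(\mathbb B(q,R))\ge cR^2$
whenever $F\not\equiv0$ and $F(q)=0$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:compare}
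Let the symbol $\sigma_D$ of $D$ be a bandlimited field, and let $F$ be the
Berezin symbol of $D$. Then $|e_\rho(F)-e_\rho(\sigma_D)|\le C\ell^\theta$.
Moreover, for every test signal $g$ and every $z\in\R^2$,
\[
\E\log\bigl(1+\rho|\ip{Dg,\ph_z}|^2\bigr)\le e_\rho(\sigma_D)+C\ell^\theta .
\]
\end{lemma}

\begin{proof}
The function $F$ is again a bandlimited field. Fix $0<\kappa\le1$ such that
$\int e^{\kappa|Lw|^2}d\gamma(w)<\infty$, and let
$F^\sharp=\sup_q|F(q)|^2e^{-2\kappa|q|^2}$. The sub-mean value inequality gives
$\E F^\sharp\le C$. On the event $\Theta(0)\le A$,
\[
\log(1+\rho F^\sharp)\le\log2+U(0)+\sup_{s\ge0}\bigl(A+As^{3/2}-2\kappa s^2\bigr)
\le U(0)+CA^4 .
\]
By Lemma~\ref{lem:growth}, the complementary event has probability at most
$CA^{-1}\log\ell$. With \eqref{eq:rare} we get
\begin{equation}\label{eq:maximal}
\E\log(1+\rho F^\sharp)\le e_\rho(F)+C\ell^\theta .
\end{equation}
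By \eqref{eq:transform}, $|\sigma_D(0)|^2\le CF^\sharp$, so that
$e_\rho(\sigma_D)\le e_\rho(F)+C\ell^\theta$. The same argument applies with the
roles of $F$ and $\sigma_D$ exchanged.

For the last assertion we may assume that $z=0$. Since $|p(0,w)|^2=|w|^2/2$, the
reproducing formula and \eqref{eq:matrix} give
\[
|\ip{Dg,\ph}|^2\le F^\sharp X^2,\qquad X=\int|\ip{g,\ph_w}|\,e^{-|w|^2}dw .
\]
Now use $1+\rho F^\sharp X^2\le(1+\rho F^\sharp)(1+X^2)$, the bound
$\E X^2\le C$, and \eqref{eq:maximal}.
\end{proof}

\subsection{Minors away from the diagonal}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume that $\rho$ exceeds a constant depending on $B$, since otherwise
the right side is negative for large $C$. Let $F$ be the Berezin symbol of $D$,
and put
\[
b=1+A^{-1},\qquad r=A^7,\qquad R=A^{34},\qquad Y=A^{69}.
\]
Take $v$ from Lemma~\ref{lem:zeros}, and let $u=2Jv$, $p_0=u/2+iv$ and
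$Z=b\Z^2+u$.

\smallskip\noindent\emph{Step 1: a displaced Gabor matrix.}
For $z,w\in b\Z^2$ define
\[
M_{zw}=\sqrt\rho\,\ip{D\ph_w,\ph_{z+u}},\qquad
M'_{zw}=\sqrt\rho\,F\bigl(p_0+p(z,w)\bigr)\ip{\ph_w,\ph_z}.
\]
We have $p(z+u,w)=p_0+p(z,w)$. By \eqref{eq:matrix}, and by \eqref{eq:shift}
with $\lambda=-u$,
\[
M_{zw}=\tau_z\tau'_w\,e^{-\pi|u|^2/2}\,e^{-\pi u\cdot z}\,M'_{zw}\,
e^{\pi u\cdot w}
\]
with unimodular numbers $\tau_z,\tau'_w$. The factors $e^{-\pi u\cdot z}$ and
$e^{\pi u\cdot w}$ cancel in every principal minor. So for each finite set
$\Gamma\subset b\Z^2$, the principal submatrices indexed by $\Gamma$ satisfy
\begin{equation}\label{eq:minor}
|\det M_\Gamma|\ge e^{-2\pi Y^2\#\Gamma}\,|\det M'_\Gamma| .
\end{equation}

\smallskip\noindent\emph{Step 2: good squares.}
Place in the plane a periodic array of squares $Q$ of side $r$, separated by
corridors of width $r/A$. The points of $b\Z^2$ in these squares have density
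between $1-C/A$ and $1$. Let $z_Q$ be the center of $Q$, and let $p_Q=p_0+z_Q$.
Call $Q$ \emph{good} if
\[
\rho|F(p_Q)|^2\ge1,\qquad\Theta(p_Q)\le A,\qquad
F\text{ has no zero in }\mathbb B(p_Q,R).
\]
If the first condition fails, then $U(p_Q)\le\log2$. By Lemmas~\ref{lem:growth}
and~\ref{lem:zeros} and stationarity, the probability that the first holds and
another fails is at most $CA^{-1}\log\ell$. With \eqref{eq:rare} and
\eqref{eq:lip} we obtain
\begin{equation}\label{eq:good}
\E\,1_{\{Q\text{ good}\}}U(p_Q)\ge j(v)-CA^{-1}\ell\log\ell-CY
\ge e_\rho(F)-C\ell^\theta .
\end{equation}

For a good square and all $q\in\C^2$,
\begin{equation}\label{eq:ratio}
|F(q)/F(p_Q)|^2\le2\exp\bigl(A+A|q-p_Q|^{3/2}\bigr).
\end{equation}
On $\mathbb B(p_Q,R)$ write $F=F(p_Q)e^{f}$, with $f$ holomorphic and $f(p_Q)=0$.
The real part of $f$ is bounded above by \eqref{eq:ratio}. Apply the
Borel--Carath\'eodory inequality on complex lines through $p_Q$, once with
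radius $1$ and once with radius $R$. For the complex derivative $f'$ this gives
\[
|f'(p_Q)|\le CA,\qquad
|f(q)-f'(p_Q)(q-p_Q)|\le CAr^2R^{-1/2}=CA^{-2}
\]
whenever $|q-p_Q|\le3r$. The map $p(z,w)$ is linear over $\R$, and
$p(z_Q,z_Q)=z_Q$. Therefore, for $z,w\in Q$,
\begin{equation}\label{eq:factor}
F\bigl(p_0+p(z,w)\bigr)=F(p_Q)\,e^{\alpha(z)+\beta(w)}\bigl(1+O(A^{-2})\bigr),
\end{equation}
where $\alpha(z)=f'(p_Q)\,p(z-z_Q,0)$ and $\beta(w)=f'(p_Q)\,p(0,w-z_Q)$. Both
are at most $CAr$ in modulus.

\smallskip\noindent\emph{Step 3: comparison with a Gram matrix.}
Let $\Gamma$ consist of the points of $b\Z^2$ in the good squares $Q$ with
$Q+u\subset\Box_N$. In $M'_\Gamma$, divide the row $z\in Q$ by
$\sqrt\rho\,F(p_Q)e^{\alpha(z)}$, and the column $w$ by $e^{\beta(w)}$. Call the
resulting matrix $M''$.

By \eqref{eq:factor} and Schur's test, the block of $M''$ belonging to one
square differs from the Gram matrix $[\ip{\ph_w,\ph_z}]$ by at most $CA^{-2}$ in
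operator norm.

Now let $z\in Q$, let $w$ lie in another square, and put $s=|z-w|$. Then
$s\ge r/A=A^6$, and $|p(z,w)-z_Q|\le r+s\le2As$. By \eqref{eq:ratio},
\[
|M''_{zw}|\le\exp\bigl(CAr+CA(As)^{3/2}-\pi s^2/2\bigr)\le e^{-s^2},
\]
because $Ar\le A^{-4}s^2$ and $A(As)^{3/2}\le A^{-1/2}s^2$. By Schur's test,
these entries form a matrix of norm at most $A^{-2}$.

By (G2), the Gram blocks are bounded below by $c/A$. Hence all singular values
of $M''$ are at least $c/(2A)$. Undo the divisions, use
$\rho|F(p_Q)|^2\ge\frac12e^{U(p_Q)}$, and apply \eqref{eq:minor}. The result is
\[
\log|\det M_\Gamma|^2\ge
\sum_{\substack{Q\text{ good}\\ Q+u\subset\Box_N}}
\#(Q\cap b\Z^2)\,\bigl(U(p_Q)-CY^2\bigr).
\]
Here $Y^2=\ell^{138/140}\le\ell^\theta$. So \eqref{eq:good} and the bound
$e_\rho(F)\le\ell+C$ yield
\begin{equation}\label{eq:final}
\liminf_{N\to\infty}N^{-2}\,\E\log|\det M_\Gamma|^2\ge e_\rho(F)-C\ell^\theta .
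\end{equation}

\smallskip\noindent\emph{Step 4: from the minor to the full family.}
The entries of $M_\Gamma$ are the inner products
$\ip{\ph_w,\sqrt\rho\,D^*\ph_{z+u}}$. By the upper bound in (G2),
\[
\log|\det M_\Gamma|^2\le
\ld\bigl(\sqrt\rho\,D^*\ph_z:z\in\Gamma+u\bigr)+C\,\#\Gamma .
\]
The quantity $\ld$ does not decrease when vectors are added, and
$\Gamma+u\subset Z\cap\Box_N$. The theorem now follows from \eqref{eq:final} and
Lemma~\ref{lem:compare}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For stationary channels with bounded delays and Doppler shifts, the count of
degrees of freedom behind the criteria of Kailath and Bello is valid for every
law. White noise identifies the channel to noise level when its local dimension
is below one, and no stationary test signal does so when it is above one. The
spread bounds this dimension and equals it for Gaussian channels. For other laws,
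exact identification is possible at arbitrarily large spread.

Our error bounds hold in probability for operators of infinite energy, and so
they complement the worst-case norm inequalities of operator sampling without
replacing them. The estimates use the conditional law of the channel, and we
make no claim about their computational cost. We leave open the critical case
$d^*=1$ for general laws, and whether the constants can be made independent of
the bounding radius.

\end{document}
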